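\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title[Optimal Convergence Rate of Free Boundaries]{Optimal Convergence Rate of Free Boundaries through Topological Changes in the Incompressible Limit of Tumor Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible limit $m\to\infty$ of the Porous Medium Equation with drift and source. For non-degenerate initial data, we prove that the time at which the free boundary reaches a streamline converges uniformly at the rate $1/m$. Hence the entire free boundaries converge at the rate $1/m$ in the space-time Hausdorff distance, and the supports converge at the rate $m^{-1/2}$ at each time. Both exponents are optimal. No flatness or regularity is required at positive times, so fronts may collide and holes may close. For degenerate data, including arbitrary Lipschitz initial domains, the rate is $1/m$ away from the transported initial boundary and $m^{-1+o(1)}$ everywhere. An example shows that the global rate $1/m$ can fail without non-degeneracy. We also remove the strict expansion hypothesis from the qualitative convergence theorem of Tong and Zhang.
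\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $m\geq 2$. We are concerned with non-negative, compactly supported solutions of
\begin{equation}\label{pme}
\pa_t\varrho=\na\cdot(\varrho\na p)+\na\cdot(\varrho\, b(x,t))+\varrho f(x,t,p),\qquad p=\frac m{m-1}\varrho^{m-1},
\end{equation}
in $\R^d\times(0,\infty)$. In models of tumor growth, $\varrho$ is the density of cells, which are pushed by their pressure $p$, carried by the flow $-b$, and multiply at the rate $f$. As $m\to\infty$, the solutions $(\varrho_m,p_m)$ tend to a solution of the Hele-Shaw-type problem
\begin{equation}\label{hs}
\pa_t\varrho_\infty=\Delta p_\infty+\na\cdot(\varrho_\infty b)+\varrho_\infty f(x,t,p_\infty),\qquad \varrho_\infty\leq1,\qquad p_\infty(1-\varrho_\infty)=0;
\end{equation}
see \cite{PQV,KP,KPW,TZ}. For each $m\leq\infty$, the pressure has a positive set $\Omega_m$ in space-time, with time slices $\Omega_m(t)$ and free boundary $\Gamma_m=\pa\Omega_m$.

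Convergence in an integral norm does not locate $\Gamma_m$, since it detects neither small holes nor regions of very small density. Tong and Zhang \cite[Theorems 6.2--6.4]{TZ} showed that the supports and the free boundaries nevertheless converge in the Hausdorff distance. Their result holds after an arbitrary positive time, and it assumes that the initial supports expand strictly relative to the streamlines, uniformly in $m$. It gives no rate, and only a ``good part'' of the limiting free boundary is shown to be approached. Here we find the optimal rate for the whole free boundary, starting from time zero, and we determine what survives without strict expansion.

\subsection{The optimal rate}
We keep the structural condition $\na\cdot b+f-p\,\pa_pf\geq\sigma>0$ of \cite{TZ}. Suppose that the initial pressures have a common positive set $\Omega_0$ and satisfy the conditions {\bf(I)} and {\bf(N)} of Section \ref{sec:ass}. These follow from either of the two sets of hypotheses used in \cite{TZ} to obtain strict expansion. Let $\cT_m(y)$ be the time at which the streamline issued from $y$ enters $\Omega_m$. Our main result, Theorem \ref{thm:rate}, is that for every $T>0$,
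\begin{equation}\label{main}
\sup_{\R^d}\big|\cT_m\wedge T-\cT_\infty\wedge T\big|\leq\frac Cm,\qquad
d_T(\Gamma_m,\Gamma_\infty)\leq\frac Cm,\qquad
\sup_{t\leq T}d_H\big(\Omega_m(t),\Omega_\infty(t)\big)\leq\frac C{\sqrt m}.
\end{equation}
Here $d_T$ is the space-time Hausdorff distance up to time $T$. The constant does not depend on the singularities that the flow develops. The first two rates are attained in every dimension. The third is attained at a closing hole when $d\geq3$, and up to a logarithm when $d=2$.

\subsection{Initial data without strict expansion}
Condition {\bf(N)} fails, for example, at a sharp corner of $\Omega_0$, where the limiting front has a waiting time. Condition {\bf(I)} only asks that $\pa\Omega_0$ have upper Minkowski dimension less than $d$, and that the initial pressure vanish at most to finite order. Under {\bf(I)} alone, the first estimate in \eqref{main} remains true outside any neighborhood of $\overline{\Omega_0}$, and Theorem \ref{thm:rough} gives
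\begin{equation}\label{main2}
d_T(\Gamma_m,\Gamma_\infty)\leq C_\theta\, m^{-1+\theta}\qquad\text{for every }\theta>0.
\end{equation}
One cannot take $\theta=0$: we exhibit a fixed initial pressure for which this distance is at least $c\,m^{-1}\log m$. We do not determine the exact order between these two bounds.

The quantitative results concern limits which are patches. They use $\pa_pf\leq0$, as does the proof of the incompressible limit in \cite[Theorem 3.3]{TZ}, and slightly more smoothness of the coefficients than is assumed there. For general data, with supports depending on $m$ and possibly with unsaturated regions, Theorem \ref{thm:qual} gives convergence without a rate. It needs neither these extra conditions nor strict expansion.

\subsection{Strategy of the proof}
We integrate $\varrho_m^m$ in time along streamlines. Without drift, this is the Baiocchi transform \cite{Ba}, which turns Hele-Shaw flow into an obstacle problem \cite{EJ,MPQ}. With drift, the transform $w_m$ solves an approximate obstacle problem with a memory term of second order, to which the maximum principle does not apply. We proceed in three steps.
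\begin{enumerate}[(1)]
\item The layer $\{0<p_m\leq s\}$ is thinner than $\sqrt s$ by a power of $s$, uniformly in $m$. As a result, $\varrho_m$ is within $O(1/m)$ of the indicator function of its own positive set in every $L^q$, $q<\infty$.
\item In the equation for $w_m-w_n$, the memory term is bounded in $L^q$ by the difference of the arrival times. Conversely, Lemma \ref{lem:key} bounds that difference by a time integral of the error in the equation. Gronwall's inequality gives the rate $1/m$ in every $L^q$.
\item An iteration over thinner and thinner layers converts this into the exact inequalities $w_m(t-C/m)\leq w_n(t)\leq w_m(t+C/m)$, which order the positive sets.
\end{enumerate}
Step (1) rests on the expansion argument of Caffarelli and Friedman \cite{CF}, made uniform in $m$ in \cite{TZ}. We run it with a Hopf--Lax inequality, as Collins, Jacobs and Kim \cite{CJK} did for a limiting problem. Step (3) is modeled on the box argument of Bass and Burdzy \cite{BB}. It plays the role of a boundary Harnack principle with right-hand side (compare \cite{AS,RT}) in a domain with no known regularity.

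\subsection{Other related works}
Hausdorff convergence of the supports for potential drifts and patch data was obtained by Alexander, Kim and Yao \cite{AKY}; see also \cite{GQ} for the limit in the injection problem. Rates for the densities were proved in the Wasserstein distance in \cite{AKY,DMS} and in a negative Sobolev norm in \cite{DDP}. For stationary states in a confining potential, which are explicit, Pinheiro and Santambrogio \cite{PS} found the sharp rate $1/m$ in all Wasserstein distances. For the limiting flow without drift, Collins, Kim and Munoz \cite{CKM} proved that the arrival time is Lipschitz under an interior ball condition, and they found the closing rates of holes. The radial case of those rates appears in Section \ref{sec:sharp}.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the setting, and Section \ref{sec:AB} sharpens the Aronson--B\'enilan estimate near $t=0$. Steps (1) and (2) occupy Sections \ref{sec:nd} and \ref{sec:stab}. The convergence theorems are stated and proved in Section \ref{sec:conv}. The examples are in Section \ref{sec:sharp}.

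\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
\item $B(x,r)$ is an open ball, $B_r:=B(0,r)$, $a\wedge a':=\min\{a,a'\}$, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$. We put $F:=\na\cdot b+f$, and we abbreviate $p(\cdot,t)$ to $p(t)$.
\item The streamlines are given by $\pa_tX(y,t)=-b(X(y,t),t)$ and $X(y,0)=y$.
\item For finite $m$, $\Omega_m:=\{p_m>0\}\subset\R^d\times[0,\infty)$. The set $\Omega_\infty$ consists of the points $(x,t)$, $t>0$, having a neighborhood on which the essential infimum of $p_\infty$ is positive. Under {\bf(I)} below we add $\Omega_0\times\{0\}$ to it. For $m\leq\infty$, $\Gamma_m$ is the boundary of $\Omega_m$ relative to $\R^d\times[0,\infty)$, $\chi_m$ is the indicator function of $\Omega_m$, and
\[
\cT_m(y):=\inf\{t>0:\ X(y,t)\in\Omega_m(t)\}.
\]
\item $d_H$ is the Hausdorff distance. For space-time sets,
\[
d_T(\Gamma,\Gamma'):=\max\Big\{\sup_{\zeta\in\Gamma\cap\{t\leq T\}}d(\zeta,\Gamma'),\ \sup_{\zeta\in\Gamma'\cap\{t\leq T\}}d(\zeta,\Gamma)\Big\}.
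\]
\item The time $T$ is arbitrary, so results proved on $[0,T]$ will be used freely on longer intervals. Positive constants $c,C$ may depend on $d$, $T$, the constants in the assumptions, and the exponent $q$ when one is present. They never depend on $m$, which is always taken to be large.
\end{itemize}

\subsection{Assumptions}\label{sec:ass}
The coefficients are defined for all $t\geq0$; if given on a bounded interval, they can be frozen at its end. The standing assumptions of \cite{TZ} are in force throughout:
\begin{itemize}
\item[{\bf(A1)}] The functions $b,\na b,\na^2b,\pa_tb,\pa_t\na b,f(\cdot,\cdot,0),f_+$ and the first derivatives of $f$ are bounded, and $F-p\,\pa_pF\geq\sigma>0$. The initial pressures $p_m^0\geq0$ are continuous, uniformly bounded, and supported in a fixed ball.
\end{itemize}
In particular, $F\geq\sigma-Cp$. For the rates we add the following two conditions.
\begin{itemize}
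\item[{\bf(A2)}] $\na^3b$ and $\pa_t\na^2b$ are bounded, and $\pa_pf$ is non-positive and locally Lipschitz.
\item[{\bf(I)}] $\{p_m^0>0\}=\Omega_0\neq\varnothing$ for all $m$, and for some $\Lambda\geq1$,
\[
p_m^0\geq\Lambda^{-1}\big(d(\cdot,\Omega_0^c)\wedge1\big)^\Lambda,\qquad
|\{d(\cdot,\pa\Omega_0)<r\}|\leq\Lambda r^{1/\Lambda}\quad\text{for }0<r\leq1.
\]
\end{itemize}
The non-degeneracy condition, always used together with {\bf(I)}, is
\begin{itemize}
\item[{\bf(N)}] There are $\varsigma\in(0,1)$ and continuous functions $0\leq\underline p_m\leq p_m^0$ with $\Delta\underline p_m\geq-\Lambda$ in $\R^d$, such that $\sup_{B(x,r)}\underline p_m\geq\Lambda^{-1}r^{2-\varsigma}$ for all $x\in\Omega_0$ and $0<r\leq1$.
\end{itemize}

\begin{lemma}\label{lem:data}
Let $\Omega_0=\{p_m^0>0\}$ be a bounded Lipschitz domain, and let $p_m^0\geq\gamma_0\, d(\cdot,\Omega_0^c)^{2-\varsigma_0}$ with $\gamma_0>0$ and $\varsigma_0\in(0,2)$. Then {\bf(I)} holds. If moreover $\Delta p_m^0\geq-C$, or if $\Omega_0$ satisfies a uniform interior ball condition, then {\bf(N)} holds.
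\end{lemma}

\begin{proof}
The first claim is clear. Let $\varsigma:=\varsigma_0\wedge\frac12$. If $\Delta p_m^0\geq-C$, take $\underline p_m=p_m^0$. In the other case, slide small interior balls in the direction in which $\Omega_0$ is locally a subgraph. This shows that each point of $\Omega_0$ lies in the closure of a ball $B(z,r_0)\subset\Omega_0$, for a fixed $r_0>0$. Let $\underline p_m$ be a small multiple of the supremum, over all such balls, of the uniformly semiconvex functions $(r_0^2-|x-z|^2)_+^{2-\varsigma}$.
\end{proof}

The two cases contain the hypotheses of \cite[Lemmas 5.2 and 5.3]{TZ}, for a fixed initial support.

\subsection{Preliminary results}
As in \cite[Section 2.3]{TZ}, we work with the continuous weak solution of \eqref{pme}, for which $\varrho\in C_tL^1_x$ and $u:=\varrho^m\in L^2_tH^1_x$. We use the following standard facts, recalled there. Up to time $T$, the pressures are bounded and supported in a fixed ball, uniformly in $m$. Each solution is a locally uniform limit of positive classical solutions with smooth coefficients. A weak subsolution and a weak supersolution which are ordered on the parabolic boundary remain ordered. A Lipschitz barrier for the pressure which is smooth up to the boundary of its positive set only has to be checked in that set, since its flux $\varrho\na p$ vanishes on the boundary (cf.\ \cite[Lemma 2.6]{KZ}).

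The pressure law and the bound on $p$ give
\begin{equation}\label{law}
\varrho\leq1+\frac Cm,\qquad |u-p|+|\varrho-1|\,p\leq\frac Cm,\qquad |\varrho-1|\leq C\Big(1\wedge\frac{1+|\log p|}m\Big)\ \text{ where }p>0.
\end{equation}

Except in Proposition \ref{prop:AB} and in the statements of the theorems, \emph{we use Lagrangian coordinates}. That is, we compose all functions with $(y,t)\mapsto(X(y,t),t)$, pull back all sets, and keep their names. This map is bi-Lipschitz for bounded times, so distances change by bounded factors. Put $J:=\det\na X$, $G:=(\na X)^{-1}(\na X)^{-\top}$ and $A:=JG$. Then
\begin{equation}\label{lag}
\pa_t\varrho=L_tu+\varrho F,\qquad \pa_tp=(m-1)p\,(L_tp+F)+G\na p\cdot\na p,\qquad L_t:=J^{-1}\na\cdot(A\na\,\cdot\,).
\end{equation}
The operator $L_t$ is uniformly elliptic, and $J,G,\pa_tJ,\pa_tG$ are bounded and Lipschitz in space. Write $L_t$ in non-divergence form, and let $L_t'$ and $L_t''$ be obtained by differentiating its coefficients in time. The coefficients of $L_t'$ are bounded, and under {\bf(A2)} so are those of $L_t''$. We fix a ball $B$ containing a neighborhood of all the supports. The elliptic estimates we use are in \cite[Chapters 8 and 9]{GT}.

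\section{A Refined Aronson--B\'enilan Estimate}\label{sec:AB}

The Aronson--B\'enilan estimate \cite{AB}, in the form \cite[Proposition 3.1]{TZ}, contains a term $1/t$, whose integral over $[1/m,T]$ is not bounded in $m$. We combine the barrier of \cite{TZ} with the exponential profile of \cite{PQV} to remove this loss. Set
\[
\mu(t)=\mu_m(t):=1-e^{-\sigma(m-1)t}.
\]

\begin{proposition}\label{prop:AB}
In the original coordinates, $(m-1)(\Delta p+F)\geq-C_0-\mu'/\mu$ in $\R^d\times(0,T]$. If $\Delta p^0+F(\cdot,0,p^0)\geq\sigma/2$, the same holds with $\mu\equiv1$.
\end{proposition}

\begin{proof}
By approximation, as in \cite{TZ}, we may assume that $p$ is positive and smooth. Let
\[
Q:=\Delta p+F,\qquad S:=F-p\,\pa_pF,\qquad \mathcal P:=\pa_t-(m-1)p\Delta-(b+2m\na p)\cdot\na.
\]
The pressure equation reads $\pa_tp-b\cdot\na p=(m-1)pQ+|\na p|^2$. It gives $\mathcal Pp=(m-1)pF-(2m-1)|\na p|^2$ and
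\begin{align*}
\mathcal PQ&=(m-1)Q(Q-S)+2|\na^2p|^2+2\na b:\na^2p+(\Delta b-2\pa_xF)\cdot\na p-\pa_pF|\na p|^2+\pa_tF-b\cdot\pa_xF\\
&\geq(m-1)Q(Q-S)-C_1|\na p|^2-C_1.
\end{align*}
The function $\omega:=\mu'/((m-1)\mu)$ solves $\omega'=-(m-1)\omega(\omega+\sigma)$ and blows up at $0$. Consider
\[
Z:=Q+\omega(t+\eps)+\frac{C_2+C_1(\sup p-p)}{m-1},
\]
which is non-negative at $t=0$ for small $\eps$. Where $Z<0$ we have $-Q\geq\omega+C_2/(m-1)$. Since $S\geq\sigma$, at such points
\[
\mathcal PZ\geq(m-1)Q(Q-S)+\omega'-C_1-C_1pF\geq\sigma C_2-C_1-C_1pF>0,
\]
provided that $C_2$ is large. The maximum principle gives $Z\geq0$. For the second claim, omit $\omega$.
\end{proof}

We return to Lagrangian coordinates, and define
\begin{equation}\label{tau}
P:=e^{C_0t}\mu\, p,\qquad \tau(s,t):=\int_s^t\frac{dt'}{\mu(t')},\qquad\text{so that}\quad t-s\leq\tau(s,t)\leq t-s+\frac Cm\log\frac ts.
\end{equation}
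For the smooth approximations, \eqref{lag} and the proposition give $\mu\,\pa_tP\geq c|\na P|^2$. Integrating along a segment, traversed at constant speed in the time $\tau$, we get the Hopf--Lax inequality
\begin{equation}\label{HL}
P(y,t)\geq P(x,s)-\frac{C|x-y|^2}{\tau(s,t)},\qquad 0<s<t\leq T.
\end{equation}
Thus $P$ and $\Omega_m(t)$ are non-decreasing in $t$. Since $\mu\geq c$ on $[1/m,T]$,
\begin{equation}\label{mono}
L_tp(t)\geq-C,\quad p(s)\leq Cp(t),\quad \varrho(s)\leq C\varrho(t),\quad u(s)\leq Cu(t)\qquad\text{for }\tfrac1m\leq s\leq t\leq T.
\end{equation}

\section{Uniform Non-degeneracy along Streamlines}\label{sec:nd}

We drop the index $m$ in this section. The first lemma is a barrier estimate of the same kind as \cite[Lemma 4.1]{TZ}.

\begin{lemma}\label{lem:bar}
There are $c_1,\tau_*>0$ with the following property. Let $\nu$ be either $\mu$ or $1$, let $r\leq1$, and let $s<t\leq T$ satisfy $\tau:=\int_s^t\nu^{-1}\leq\tau_*$. If $p(s)=0$ in $B(x,r)$ and $\nu p\leq c_1r^2/\tau$ in $B(x,r)\times[s,t]$, then $p(t)=0$ in $B(x,r/2)$.
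\end{lemma}

\begin{proof}
In $B(x,r)\times[s,t]$ define
\[
R(t'):=\frac{3r}4-\frac r{4\tau}\int_s^{t'}\nu^{-1},\qquad
\varphi(y,t'):=\frac{\eps r^2}{\nu(t')\tau}\Big(1-e^{-N(|y-x|-R(t'))_+/r}\Big).
\]
Where $\varphi>0$, we have $\eps Ne^{-N}\leq\nu\tau|\na\varphi|/r\leq\eps N$, and
\[
L_{t'}\varphi\leq(C-cN)\frac{|\na\varphi|}r,\qquad \pa_{t'}\varphi=-\frac{\nu'}\nu\varphi+\frac r{4\nu\tau}|\na\varphi|.
\]
Choose $N$ with $C-cN\leq-1$, and then $\eps$ so small that $G\na\varphi\cdot\na\varphi\leq\frac r{4\nu\tau}|\na\varphi|$. For $\tau_*$ small we get $L_{t'}\varphi+\sup F\leq-\sigma/\nu$. As $\nu'\leq(m-1)\sigma$, the function $\varphi$ is a supersolution of \eqref{lag}. On $\pa B(x,r)$ we have $\nu\varphi\geq c_1r^2/\tau$ with $c_1:=\eps(1-e^{-N/4})$. Hence $p\leq\varphi$, and $R(t)=r/2$.
\end{proof}

Taking $\nu=1$, we obtain the finite speed of propagation: for $r\leq1$,
\begin{equation}\label{speed}
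p(s)=0\text{ in }B(x,r)\quad\Longrightarrow\quad p(s+cr^2)=0\text{ in }B(x,r/2).
\end{equation}

\begin{lemma}\label{lem:exp}
There is $\alpha\in(0,1)$ with the following property. If $1/m\leq t\leq T$, $x\in\overline{\Omega(t)}$, $e^{-m}\leq\ell\leq1$ and $B(x,\ell)\cap\Omega(0)=\varnothing$, then
\[
\sup_{B(x,r)}p(t)\geq\frac{c\,r^2(\ell/r)^\alpha}{t+|\log\ell|/m}\geq c\,r^2(\ell/r)^\alpha\qquad\text{for }0<r\leq\ell.
\]
\end{lemma}

\begin{proof}
For $k\geq1$ let $r_k:=2^{-k}\ell$, and let $t_k<t$ be the last time at which $p$ vanishes in $B(x,r_k)$. By \eqref{speed}, $t_1\geq c\ell^2$ and the $t_k$ increase strictly. Their limit $t_\infty\leq t$ satisfies $P(x,t_\infty)=0$. Put $\tau_k:=\tau(t_k,t_{k+1})$ and $\Theta_k:=\tau(t_k,t_\infty)=\tau_k+\Theta_{k+1}$. By \eqref{tau}, $\Theta_1\leq C(t+|\log\ell|/m)\leq C$.

If $\tau_k<\tau_*$, then
\begin{equation}\label{step}
\sup_{B(x,r_k)}P(t_{k+1})\geq c_1r_k^2/\tau_k.
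\end{equation}
Indeed, $P$ is continuous and non-decreasing in time, and $\mu p\leq P$. If \eqref{step} failed, Lemma \ref{lem:bar} would therefore apply on an interval slightly longer than $[t_k,t_{k+1}]$, contrary to the definition of $t_{k+1}$.

Combining \eqref{step} with \eqref{HL} and $P(x,t_\infty)=0$, we find $\Theta_{k+1}\leq C\tau_k$. This also holds when $\tau_k\geq\tau_*$, because $\Theta_1\leq C$. Thus $\Theta_{k+1}\leq\frac C{C+1}\Theta_k$, and $\tau_k\leq\Theta_k\leq C2^{-\alpha k}\Theta_1$ for some $\alpha\in(0,1)$. In particular \eqref{step} holds for all $k\geq k_0$, with $k_0$ a constant. Use it for the least $k\geq k_0$ with $r_k\leq r$, together with $P(t_{k+1})\leq Cp(t)$.
\end{proof}

Under {\bf(N)}, the estimate is uniform up to the initial support.

\begin{lemma}\label{lem:N}
Assume {\bf(N)}, and let $\alpha':=\alpha\wedge\frac\varsigma2$. Then $\sup_{B(x,r)}p(t)\geq cr^{2-\alpha'}$ whenever $1/m\leq t\leq T$, $x\in\Omega(t)$ and $r\leq1$.
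\end{lemma}

\begin{proof}
For a small constant $\eps$, the solution with initial pressure $\eps\underline p_m$ lies below $p$ and satisfies the second claim of Proposition \ref{prop:AB}. It obeys \eqref{HL} with $\mu\equiv1$, down to $s=0$. Therefore
\begin{equation}\label{initial}
p(y,t)\geq c\,\underline p_m(y')-C|y-y'|^2/t\qquad\text{for all }y,y'\in\R^d,\ 0<t\leq T.
\end{equation}
Let $\ell:=d(x,\Omega_0)$. If $r\geq2\ell$, the claim follows from {\bf(N)} and \eqref{initial} with $y=y'$. Otherwise, halving $r$, we may assume $r\leq\ell$. If $\ell\geq1$, apply Lemma \ref{lem:exp} with $1$ in place of $\ell$.

Let $\ell<1$. If $t\geq C_3\ell^\varsigma$ with $C_3$ large, then {\bf(N)} and \eqref{initial} give $p(x,t)\geq c\ell^{2-\varsigma}$, which suffices. If $1/m\leq t<C_3\ell^\varsigma$, then $\ell\geq e^{-m}$ and $t+|\log\ell|/m\leq t(1+|\log\ell|)\leq C\ell^{\varsigma/2}$. Lemma \ref{lem:exp} now gives the lower bound $cr^2(\ell/r)^\alpha\ell^{-\varsigma/2}\geq cr^{2-\alpha'}$.
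\end{proof}

\begin{remark}
By \eqref{initial}, $\Omega(t)$ contains the $ct^{1/\varsigma}$-neighborhood of $\Omega_0$. So the smallness condition on $\na b$ in \cite[Lemma 5.3]{TZ} is unnecessary, which answers a question raised in \cite[Section 2.2]{TZ}.
\end{remark}

We deduce that the region of small positive pressure is thin.

\begin{lemma}\label{lem:thin}
There are $\kappa\in(0,\frac18)$ and $s_0>0$ with the following property. Let $1/m\leq t\leq T$, $0<s\leq s_0$ and $x\in\Omega(t)$. Suppose that {\bf(N)} holds, or that $d(x,\Omega(0))\geq\max\{s^{1/4},e^{-m}\}$. Then
\[
|\{p(t)>2s\}\cap B(x,r)|\geq c|B_r|\qquad\text{for some }0<r\leq s^{1/2+\kappa}.
\]
\end{lemma}

\begin{proof}
Let $r_j:=2^js^{1/2+2\kappa}$ and $M_j:=\sup_{B(x,r_j)}p(t)$ for $0\leq j\leq N:=\lfloor\kappa\log_2(1/s)\rfloor$. In the first case Lemma \ref{lem:N} gives $M_0\geq cr_0^{2-\alpha'}$. In the second case Lemma \ref{lem:exp} gives $M_0\geq cr_0^{2-\alpha/2}$, since $s^{1/4}\geq r_0^{1/2}$. So $M_0\geq s^{1-\kappa}$ if $\kappa$, and then $s_0$, are small. As $M_N\leq C$, there is $j<N$ with $M_{j+1}\leq(C/s)^{1/N}M_j\leq CM_j$.

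Let $\vartheta$ be the proportion of $B(x,r_{j+1})$ in which $p(t)>2s$. The local maximum principle for $L_tp\geq-C$ yields
\[
M_j\leq C\big(2s+\vartheta M_{j+1}+r_{j+1}^2\big)\leq C(s^\kappa+\vartheta)M_j.
\]
Hence $\vartheta\geq c$ when $s_0$ is small.
\end{proof}

\begin{proposition}\label{prop:def}
Under {\bf(I)}, $\|\varrho_m(t)-\chi_m(t)\|_q\leq C/m$ for every $q<\infty$ and $t\in\{0\}\cup[1/m,T]$.
\end{proposition}

\begin{proof}
By \eqref{law} and the layer-cake formula, it suffices to show that
\begin{equation}\label{layer}
|\{0<p(t)\leq s\}|\leq Cs^c\qquad\text{for }e^{-m}\leq s\leq s_0.
\end{equation}
For $t=0$ this follows from {\bf(I)}. Let $t\geq1/m$. For $x\in\Omega_0$ and $\ell:=d(x,\Omega_0^c)\wedge1$, the function $c\ell^\Lambda(\ell^2/4-|\cdot-x|^2)_+$ lies below $p^0$. It is a stationary subsolution of \eqref{lag} for small $c$, because $F\geq\sigma-Cp$. Thus
\begin{equation}\label{inside}
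p\geq c\,\big(d(\cdot,\Omega_0^c)\wedge1\big)^{\Lambda+2}\qquad\text{in }\R^d\times[0,T].
\end{equation}
By \eqref{inside} and {\bf(I)}, the part of $\{0<p(t)\leq s\}$ where $d(\cdot,\Omega_0)<s^{1/4}$ has measure at most $Cs^c$.

By Besicovitch's theorem, the remaining part is covered with bounded overlap by balls from Lemma \ref{lem:thin}. The function $\psi:=(2-p(t)/s)_+$ is at least $1$ on that part, and it vanishes on a fixed proportion of each ball. Poincar\'e's inequality bounds the remaining measure by
\[
Cs^{1+2\kappa}\int|\na\psi|^2=Cs^{2\kappa-1}\int_{\{p<2s\}}|\na p|^2\leq Cs^{2\kappa}.
\]
The last inequality comes from testing $L_tp\geq-C$ with $J\,(p\wedge2s)$.
\end{proof}

\section{Stability of the Integrated Pressure}\label{sec:stab}

Define
\[
w(y,t)=w_m(y,t):=\int_0^tu_m(y,s)\,ds.
\]
By the monotonicity of the positive sets, $\{w_m(t)>0\}=\Omega_m(t)=\{\cT_m<t\}$ for $t>0$. Integrating \eqref{lag} in time, we find
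\begin{equation}\label{weq}
L_tw(t)-\int_0^tL_s'w(s)\,ds=\varrho(t)-\varrho(0)-\int_0^t\varrho F\,ds.
\end{equation}
The right-hand side is bounded. The operators $L_t$ are uniformly invertible, and the $L_t'$ uniformly bounded, both from $H_0^1(B)$ to $H^{-1}(B)$ and from $W^{2,q}\cap W_0^{1,q}(B)$ to $L^q(B)$. Picard iteration thus solves the Volterra equation \eqref{weq} uniquely in both settings, and
\begin{equation}\label{W2q}
\sup_{t\leq T}\|w(t)\|_{W^{2,q}}\leq C\qquad\text{for every }2\leq q<\infty.
\end{equation}
In particular, the $w_m$ are uniformly Lipschitz in space-time.

\subsection{Comparison with a later time}
Fix $t\in[1/m,T]$ and $h>0$, and put
\[
v_s:=w(t+h)-w(s)\quad\text{for }t\leq s\leq t+h,\qquad v:=v_t.
\]
Then $0\leq v_s\leq v\leq Ch$. Since $u(s)=-\pa_sv_s$, integrating \eqref{lag} over $[s,t+h]$ gives
\begin{equation}\label{veq}
L_sv_s=\varrho(t+h)-\varrho(s)-\int_s^{t+h}\varrho F\,ds'-\int_s^{t+h}L'_{s'}v_{s'}\,ds'.
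\end{equation}

\begin{lemma}\label{lem:grad}
If $h$ is smaller than a constant, then $|\na v_s|\leq C\sqrt v$ in $\R^d$ for all $s\in[t,t+h]$.
\end{lemma}

\begin{proof}
Fix $x$, take $q=2d$, and set
\[
N(r):=\sup_s\Big(\sup_{B(x,r)}\big(v_s+r|\na v_s|\big)+r^{2-d/q}\|\na^2v_s\|_{L^q(B(x,r))}\Big).
\]
For $r\leq1/4$, \eqref{veq} gives $r^{2-d/q}\|L_sv_s\|_{L^q(B(x,4r))}\leq C(r^2+hN(4r))$. By Harnack's inequality for $v$,
\[
\sup_{B(x,2r)}v_s\leq\sup_{B(x,2r)}v\leq C\big(v(x)+r^2+hN(4r)\big).
\]
The interior $W^{2,q}$ estimate then yields $N(r)\leq C(v(x)+r^2)+ChN(4r)$. Also $N\leq C$ on $[1/4,1]$ by \eqref{W2q}. If $Ch\leq1/32$, induction over the scales gives $N(r)\leq C'(v(x)+r^2)$ for all $r\leq1$. Take $r=1\wedge\sqrt{v(x)}$, or let $r\to0$ if $v(x)=0$.
\end{proof}

The next lemma measures how well a delay $h$ compensates for an error $g$ in the obstacle problem.

\begin{lemma}\label{lem:key}
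For each $q>d$ there is $h_*>0$ such that the following holds for $h\leq h_*$. Let $z\in W^{2,q}_{\rm loc}(\R^d)$, with $\{z>0\}$ bounded, and let $g\geq0$ satisfy
\[
L_tz\geq1-\varrho(t)-g\qquad\text{a.e. in }\{z>0\}.
\]
Then, with $\bar g:=g+z+1/m$,
\[
|\{z>0,\ v=0\}|+h\,|\{z>v\}|\leq C\int_{\{z>0\}}\bar g\wedge\frac{\bar g^{\,q+1}}{h^q}.
\]
In particular, $|\{z>v\}|\leq C\int_{\{z>0\}}(\bar g/h)^q$.
\end{lemma}

\begin{proof}
Here $\varrho$, $J$ and $A$ are evaluated at time $t$ unless they are integrated in time. From $F\geq\sigma-Cp$ and \eqref{mono} we get $\int_t^{t+h}\varrho F\,ds\geq ch\varrho-Cv$. Moreover, $JL_s'v_s=\na\cdot(J\,\pa_sG\,\na v_s)+O(|\na v_s|)$. Hence \eqref{law}, \eqref{veq} and Lemma \ref{lem:grad} give
\begin{equation}\label{super}
L_tv\leq1-\varrho-ch\varrho+C\big(m^{-1}+v+h^{3/2}\big)+J^{-1}\na\cdot E,\qquad |E|\leq Ch\sqrt v.
\end{equation}

For $\eps>0$ let
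\[
V:=\frac v2+\eps,\qquad \xi:=\frac{z_+}V\wedge1,\qquad \lambda:=\frac{q\,\xi}{2(q+1)}\in\Big[\frac\xi4,\frac\xi2\Big].
\]
The function $\xi$ is Lipschitz and compactly supported, and $\na z-\xi\na V=V\na\xi$ a.e.\ where $\na\xi\neq0$. Integration by parts gives
\begin{equation}\label{ibp}
\int J\xi^q\,(L_tz-\lambda L_tv)=\int J\Big(\xi^qL_tz-\frac q{q+1}\xi^{q+1}L_tV\Big)=-q\int\xi^{q-1}V\,A\na\xi\cdot\na\xi.
\end{equation}
Note that $\lambda v\leq z_+$, that $(1-\lambda)(1-\varrho)\geq\frac12(1-\varrho)_+-C/m$, and that $(1-\varrho)_++\varrho\geq1$. For small $h$, the hypothesis and \eqref{super} therefore imply
\[
L_tz-\lambda L_tv\geq\tfrac14(1-\varrho)_++ch\xi-C\bar g-\lambda J^{-1}\na\cdot E\qquad\text{in }\{z>0\}.
\]
The contribution of the last term to \eqref{ibp} is at most, in absolute value,
\[
\frac q2\int\xi^q|\na\xi||E|\leq q\int\xi^{q-1}V\,A\na\xi\cdot\na\xi+Ch^2\int\xi^{q+1}.
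\]
For $h\leq h_*$ we conclude that
\[
\int\xi^q(1-\varrho)_++h\int\xi^{q+1}\leq C\int\bar g\,\xi^q.
\]
By Young's inequality and $\xi\leq1$, we have $C\bar g\xi^q\leq\frac h2\xi^{q+1}+C'(\bar g\wedge\bar g^{\,q+1}h^{-q})$ in $\{z>0\}$. Absorb the first term and let $\eps\to0$. Then $\xi\to1$ in $\{z>v\}$, while $\varrho=0$ in $\{v=0\}$. This proves the first bound. The second follows from $\bar g\wedge\bar g^{\,q+1}h^{-q}\leq\bar g^{\,q}h^{1-q}$.
\end{proof}

\subsection{Comparison of two exponents}

\begin{proposition}\label{prop:stab}
Assume {\bf(A2)} and {\bf(I)}, and let $d<q<\infty$ and $m\leq n<\infty$. Then
\[
\sup_{t\leq T}\|w_m(t)-w_n(t)\|_\infty+\|\cT_m\wedge T-\cT_n\wedge T\|_q\leq\frac Cm.
\]
Moreover, for $1/m\leq t\leq T$,
\begin{equation}\label{diff}
L_t(w_m-w_n)=\chi_m-\chi_n+g\qquad\text{with}\quad\|g(t)\|_q\leq\frac Cm.
\end{equation}
\end{proposition}

\begin{proof}
Let $z:=w_m-w_n$ and $Y(t):=\|z(t)\|_\infty$, so that $Y\leq C/m$ on $[0,1/m]$. Define $g$ by the equation in \eqref{diff}, and put
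\[
D(y,t):=\int_0^t|\chi_m-\chi_n|\,ds=|\cT_m\wedge t-\cT_n\wedge t|,\qquad H(y,t):=t+P_m+P_n+\mu_m+\mu_n.
\]
The function $H$ is bounded, continuous and increasing in $t$, and so is $\bar H(t):=\int_BH(y,t)\,dy$. We shall apply Gronwall's inequality to
\[
\cE(t):=m^{-q}+\|D(t)\|_q^q+\int_{1/m}^tY^q\,d\bar H,\qquad \tfrac1m\leq t\leq T.
\]
By Proposition \ref{prop:def},
\begin{equation}\label{dens}
\|\varrho_m(0)-\varrho_n(0)\|_q+\Big\|\int_0^t|\varrho_m-\varrho_n|\,ds\Big\|_q\leq C\cE(t)^{1/q}.
\end{equation}

\emph{Step 1. The source term.} We display only the pressure argument of $F$. Let $I(t):=\int_0^t(\varrho_mF(p_m)-\varrho_nF(p_n))\,ds$. By \eqref{law}, $\varrho F(p)=F(u)+(\varrho-1)F(0)+O(1/m)$ for both solutions. Also
\[
F(u_m)-F(u_n)=-a\,\pa_tz,\qquad a:=-\int_0^1\pa_pF\big(u_n+\lambda(u_m-u_n)\big)\,d\lambda\in[0,C].
\]
On $[1/m,T]$, each $u$ is a uniformly Lipschitz function of the corresponding triple $(t,P,\mu)$. By {\bf(A2)}, $|da|\leq C\,dH$ there, as measures in time for each fixed $y$. An integration by parts in time gives
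\[
|I(t)+a(t)z(t)|\leq C\Big(\frac1m+\int_0^t|\varrho_m-\varrho_n|\,ds+\int_{1/m}^tY\,dH\Big).
\]
The left-hand side vanishes outside $B$. By \eqref{dens} and H\"older's inequality for $dH$,
\begin{equation}\label{source}
\|I(t)+a(t)z(t)\|_q\leq C\cE(t)^{1/q},\qquad\text{and hence}\quad\int_0^t\|I(s)\|_q\,ds\leq C\cE(t)^{1/q}.
\end{equation}

\emph{Step 2. The memory term.} Let $Z(t):=\int_0^tz\,ds$. Then
\begin{equation}\label{memory}
\int_0^tL_s'z\,ds=L_t'Z(t)-\int_0^tL_s''Z\,ds.
\end{equation}
Subtract the two equations \eqref{weq} and integrate once more in time:
\[
L_tZ(t)-\int_0^t\big(2L_s'-(t-s)L_s''\big)Z(s)\,ds=\int_0^t\big(\varrho_m-\varrho_n-\varrho_m(0)+\varrho_n(0)-I\big)\,ds.
\]
By \eqref{dens}, \eqref{source}, the $W^{2,q}$ estimate in $B$ and Gronwall's inequality, $\sup_{s\leq t}\|Z(s)\|_{W^{2,q}}\leq C\cE(t)^{1/q}$. So \eqref{memory} obeys the same bound in $L^q$. Returning to \eqref{weq} and using Proposition \ref{prop:def}, we obtain
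\[
L_tz=\chi_m-\chi_n+az+g_1,\qquad\|g_1(t)\|_q\leq C\cE(t)^{1/q}.
\]
In $\{z>0\}$ we have $\chi_m=1$, and thus $L_tz\geq g_1$. Likewise $L_tz\leq g_1$ in $\{z<0\}$. The Alexandrov maximum principle gives $Y(t)\leq C\|g_1(t)\|_q$. Since $g=az+g_1$,
\begin{equation}\label{gE}
Y(t)^q+\|g(t)\|_q^q\leq C\cE(t).
\end{equation}

\emph{Step 3. The arrival times.} Let $1/m\leq s\leq T$ and
\[
S(s,h):=\big(\Omega_m(s)\setminus\Omega_n(s+h)\big)\cup\big(\Omega_n(s)\setminus\Omega_m(s+h)\big).
\]
Apply Lemma \ref{lem:key} at time $s$ to the solution $\varrho_n$ and the function $z(s)$, and then to $\varrho_m$ and $-z(s)$. This gives $|S(s,h)|\leq C\int_B\bar g\wedge\bar g^{\,q+1}h^{-q}$ for $h\leq h_*$, where
\[
\bar g:=|g|+|z|+|\varrho_m-\chi_m|+|\varrho_n-\chi_n|+1/m.
\]
Since $\int_0^\infty h^{q-2}(\bar g\wedge\bar g^{\,q+1}h^{-q})\,dh\leq2\bar g^{\,q}$, \eqref{gE} and Proposition \ref{prop:def} imply
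\begin{equation}\label{Sh}
\int_0^{h_*}h^{q-2}|S(s,h)|\,dh\leq C\cE(s).
\end{equation}
A given point $y$ belongs to $S(s,h)$ for a set of times $s\in[1/m,t]$ of measure at least $(D(y,t)-1/m-h)_+$. As $D\leq T$, we have
\[
\int_0^{h_*}h^{q-2}\big(D-\tfrac1m-h\big)_+\,dh\geq c\,\big(D-\tfrac1m\big)_+^q.
\]
Integrating \eqref{Sh} in $s$, we therefore get $\|D(t)\|_q^q\leq Cm^{-q}+C\int_{1/m}^t\cE\,ds$. Together with \eqref{gE}, this yields
\[
\cE(t)\leq Cm^{-q}+C\int_{1/m}^t\cE\,d\bar H.
\]
Because $\bar H$ is continuous and bounded uniformly in $m$ and $n$, Gronwall's inequality gives $\cE\leq Cm^{-q}$. All the claims follow from this and \eqref{gE}.
\end{proof}

\section{Convergence of the Free Boundaries}\label{sec:conv}

We first identify the limiting positive set. Suppose that $p_m\to p_\infty$ in $L^1_{\rm loc}$. By \eqref{law} and \eqref{W2q}, $w_m$ converges uniformly, for bounded times, to a continuous function $w_\infty$ with $\pa_tw_\infty=p_\infty$. By \eqref{mono}, $w_\infty\leq Cp_\infty$ a.e. It follows that
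\begin{equation}\label{limit}
\Omega_\infty(t)=\{w_\infty(t)>0\}=\{\cT_\infty<t\}\qquad\text{for }t>0.
\end{equation}
In particular, each compact subset of $\Omega_\infty(t)$ lies in $\Omega_n(t)$ for all large $n$.

Under {\bf(A2)} and {\bf(I)}, the convergence of $p_m$ need not be assumed. Indeed, $w_m$ is uniformly Cauchy by Proposition \ref{prop:stab}. Helly's theorem, applied to the monotone functions $P_m(y,\cdot)$, then gives $p_m\to\pa_tw_\infty$ a.e. The densities converge in $L^1$ by \eqref{dens}, and the limit solves \eqref{hs} with the indicator function of $\Omega_0$ as initial density. Proposition \ref{prop:stab} applies to any two initial pressures satisfying {\bf(I)}, so the limit depends on the data only through $\Omega_0$. By \eqref{inside}, $\Omega_0\subset\Omega_\infty(t)$ for all $t$.

\subsection{General initial data}

\begin{theorem}\label{thm:qual}
Assume only {\bf(A1)}, that $p_m\to p_\infty$ in $L^1_{\rm loc}$, and that $d_H(\Omega_m(0),K)\to0$ for a non-empty compact set $K$. Then
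\[
\sup_{0<t\leq T}d_H\big(\Omega_m(t),\,X(K,t)\cup\Omega_\infty(t)\big)\to0.
\]
For each $\ell>0$, $\cT_m\wedge T\to\cT_\infty\wedge T$ uniformly on $\{d(\cdot,K)\geq\ell\}$. For large $m\leq\infty$ and up to time $T$, the streamline issued from a point $y$ of this set meets $\Gamma_m$ exactly at the time $\cT_m(y)$.
\end{theorem}

\begin{proof}
Let $\ell,\eta\in(0,1)$. We claim that for all $m\leq\infty$ exceeding a threshold independent of $\eta$,
\begin{equation}\label{claim}
d(y,K)\geq\ell,\quad t\leq T,\quad y\in\overline{\Omega_m(t)}\qquad\Longrightarrow\qquad w_m(y,t+\eta)\geq c_{\ell,\eta}>0.
\end{equation}
For large finite $m$, the ball $B(y,\ell/2)$ misses $\Omega_m(0)$, so $t\geq c\ell^2\geq1/m$ by \eqref{speed}. Lemma \ref{lem:exp} and \eqref{HL} give $p_m(y,t')\geq c_\ell r^{2-\alpha}-Cr^2/\eta$ for $t'\in[t+\eta/2,t+\eta]$ and $r\leq\ell/2$. A small $r$ yields \eqref{claim}. For $m=\infty$, use the finite case with $\ell/2$, pass to the limit at points of $\Omega_\infty(t)$, and then use the continuity of $w_\infty$.

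Since $\eta$ is arbitrary, \eqref{claim} implies the last assertion of the theorem. Next, once $|w_m-w_\infty|<c_{\ell,\eta}$, it gives
\[
\Omega_i(t)\cap\{d(\cdot,K)\geq\ell\}\subset\Omega_j(t+\eta)\qquad\text{for }\{i,j\}=\{m,\infty\}.
\]
This proves the convergence of the arrival times.

By \eqref{speed}, a point of $\Omega_m(t)$ is within $C\sqrt\eta$ of a point of $\Omega_m((t-\eta)_+)$. The latter lies in $\Omega_\infty(t)$ or within $\ell$ of $K$. Conversely, a point of $\Omega_\infty(t)$ at distance at least $\ell$ from $K$ lies in $\Omega_m(t+\eta)$, hence within $C\sqrt\eta$ of $\Omega_m(t)$. Points within $\ell$ of $K$ are within $2\ell$ of $\Omega_m(0)\subset\Omega_m(t)$ for large $m$.
\end{proof}

The set $X(K,t)$ accounts for the unsaturated regions in the example of \cite[Remark 6.1]{TZ}.

\subsection{The optimal rate}

\begin{theorem}\label{thm:rate}
Assume {\bf(A1)}, {\bf(A2)} and {\bf(I)}. If {\bf(N)} holds, let $U:=\R^d$. Otherwise let $U:=\{d(\cdot,\Omega_0)>\ell\}$ with $\ell>0$, and allow constants to depend on $\ell$. Then for all large $m$,
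\[
\sup_U\big|\cT_m\wedge T-\cT_\infty\wedge T\big|\leq\frac Cm.
\]
If $y\in U$, $t\leq T$, and $(X(y,t),t)$ belongs to one of the sets $\Gamma_m,\Gamma_\infty$, then $(X(y,t'),t')$ belongs to the other for some $t'$ with $|t'-t|\leq C/m$. In particular, under {\bf(N)},
\[
d_T(\Gamma_m,\Gamma_\infty)\leq\frac Cm,\qquad\sup_{0\leq t\leq T}d_H\big(\Omega_m(t),\Omega_\infty(t)\big)\leq\frac C{\sqrt m}.
\]
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{lem:thin}, and fix $q>d$ with $(\frac12+\kappa)(2-\frac dq)\geq1+\kappa$. Let $m\leq n<\infty$, $\{i,j\}=\{m,n\}$ and $h:=M/m$, where $M\geq1$ is a constant to be chosen. We claim that
\begin{equation}\label{shift}
w_i(t-h)\leq w_j(t)\quad\text{in }U,\qquad\text{for }h+\tfrac1m\leq t\leq T.
\end{equation}
For $k\geq0$, let $U_k:=\R^d$ under {\bf(N)}, and $U_k:=\{d(\cdot,\Omega_0)>(1-2^{-k-1})\ell\}$ otherwise. Define
\[
t_k:=t-(1-2^{-k})h,\qquad\phi_k:=\big(w_i(t_k)-w_j(t)\big)_+,\qquad e_k:=\frac{2^k}h\sup_{U_k}\phi_k.
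\]
Proposition \ref{prop:stab} gives $e_0\leq C/M$. The constants below are independent of $M$.

By \eqref{weq} and \eqref{W2q}, $L_t(w_i(t)-w_i(t_k))$ differs from $\varrho_i(t)-\varrho_i(t_k)$ by $O(h)$ in $L^q$. With \eqref{diff} and Proposition \ref{prop:def}, this gives
\[
L_t\big(w_i(t_k)-w_j(t)\big)=\chi_i(t_k)-\chi_j(t)+g_k,\qquad\|g_k\|_q\leq Ch.
\]
Where $\phi_k>0$ we have $\chi_i(t_k)=1$. By Kato's inequality, $L_t\phi_k\geq-|g_k|$ weakly in $\R^d$.

Suppose that $e_k$ is positive and smaller than a suitable constant. In $U_k\cap\{\phi_{k+1}>0\}$, \eqref{mono} gives
\[
c\,2^{-k}h\,u_i(t_{k+1})\leq w_i(t_k)-w_i(t_{k+1})\leq\phi_k\leq2^{-k}h\,e_k.
\]
Therefore
\[
U_k\cap\{\phi_{k+1}>0\}\subset\{0<p_i(t_{k+1})\leq s\},\qquad s:=Ce_k^{1-1/m}\geq e_k.
\]
Put $R:=2s^{1/2+\kappa}$, and let $x$ satisfy $B(x,R)\subset U_k$ and $\phi_{k+1}(x)>0$. Lemma \ref{lem:thin} applies to $p_i(t_{k+1})$ at $x$, because $s$ is small and $m$ is large. It shows that $\phi_{k+1}$ vanishes on a fixed proportion of some ball $B(x,r)$ with $2r\leq R$. The weak Harnack inequality for $\sup_{B(x,2r)}\phi_{k+1}-\phi_{k+1}$ yields
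\[
\phi_{k+1}(x)\leq(1-c)\sup_{B(x,R)}\phi_{k+1}+CR^{2-d/q}h\leq(1-c)\sup_{B(x,R)}\phi_{k+1}+Chs^{1+\kappa}.
\]
Under {\bf(N)}, it follows at once that $\sup\phi_{k+1}\leq Chs^{1+\kappa}$. Otherwise, starting from a point of $U_{k+1}$, we may iterate the inequality $N:=\lfloor2^{-k-2}\ell/R\rfloor$ times. We have $\phi_{k+1}\leq\phi_k\leq hs$ in $U_k$, and $(1-c)^N\leq C/(N+1)\leq C2^kR$. In both cases $\sup_{U_{k+1}}\phi_{k+1}\leq C2^khs^{1+\kappa}$. For large $m$ this means
\[
e_{k+1}\leq C4^ke_k^{1+\kappa/2},
\]
which is also true if $e_k=0$. Choose $M$ so large that $e_0$ is sufficiently small. Induction gives $e_k\leq4^{-2k/\kappa}e_0$ for all $k$, and \eqref{shift} follows.

Let $n\to\infty$ in \eqref{shift}, and use the monotonicity of the positive sets for times below $1/m$. With $h':=(M+1)/m$, we obtain
\begin{equation}\label{incl}
\Omega_i(t)\cap U\subset\Omega_j(t+h')\qquad\text{for }\{i,j\}=\{m,\infty\},\ 0\leq t\leq T.
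\end{equation}
This is the estimate on the arrival times. If $(y,t)\in\Gamma_i$ with $y\in U$, then $y\notin\Omega_i(t)$, and in particular $y\notin\Omega_0$. By \eqref{incl}, $(y,(t-h')_+)\notin\Omega_j$, while $(y,t+h')\in\overline{\Omega_j}$. The segment joining these points meets $\Gamma_j$. Finally, under {\bf(N)} we have $\Omega_m((t-h')_+)\subset\Omega_\infty(t)\subset\Omega_m(t+h')$. By \eqref{speed}, the largest of these sets lies within $C\sqrt{h'}$ of the smallest, which gives the last estimate.
\end{proof}

\subsection{A global rate without non-degeneracy}

\begin{theorem}\label{thm:rough}
Assume {\bf(A1)}, {\bf(A2)} and {\bf(I)}. For every $\theta\in(0,\frac12)$ and all large $m$,
\[
d_T(\Gamma_m,\Gamma_\infty)\leq C_\theta\,m^{-1+\theta},\qquad\sup_{0\leq t\leq T}d_H\big(\Omega_m(t),\Omega_\infty(t)\big)\leq C_\theta\,m^{-(1-\theta)/2}.
\]
\end{theorem}

\begin{proof}
Let $h:=m^{-1+\theta}$. We first show that for $\{i,j\}=\{m,\infty\}$ and $1/m\leq t\leq T$:
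\begin{enumerate}[(a)]
\item $w_i(t)\leq w_j(t+h)+h^5$ in $\R^d$;
\item if $\overline{B(y,h)}\subset\Omega_j(t)$, then $w_j(y,t+h)\geq h^4/2$;
\item if $y\in\Omega_i(t)$ and $d(y,\Omega_0)\geq h$, then $\sup_{B(y,h)}w_i(t+h)\geq ch^4$.
\end{enumerate}
By uniform convergence and \eqref{limit}, it suffices to prove these with $\infty$ replaced by a finite $n\geq m$.

Apply Lemma \ref{lem:key} to $\varrho_j$, so that $v=w_j(t+h)-w_j(t)$. For (a), take $z=w_i(t)-w_j(t)$. Propositions \ref{prop:def} and \ref{prop:stab} bound $\bar g$ by $C/m$ in $L^q(\{z>0\})$. For (b), take $z=h^2(h^2-|\cdot-y|^2)$ and $g=Ch^2+|\varrho_j-\chi_j|$; the same bound holds because $h^2\leq1/m$. In both cases $|\{z>v\}|\leq Cm^{-\theta q}$. The function $z_+-v$ is uniformly Lipschitz, so $z-v\leq Cm^{-\theta q/d}\leq h^5$ if $q$ is large. This proves (a) and (b). For (c), Lemma \ref{lem:exp} gives $\sup_{B(y,h)}p_i(t)\geq ch^2$. Hence $\sup_{B(y,h)}u_i(t)\geq ch^3$, and we integrate using \eqref{mono}.

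From (a), (c) and $\Omega_0\subset\Omega_j(t)$ we deduce
\begin{equation}\label{incl2}
\Omega_i(t)\subset\Omega_i(t+h)\subset\Omega_j(t+3h)+B_h\qquad\text{for }0\leq t\leq T.
\end{equation}
Together with \eqref{speed} for $p_m$, this gives the second estimate of the theorem.

Now let $(y,t)\in\Gamma_i$ with $t\leq T$. By \eqref{incl2}, there is a point of $\Omega_j$ within $Ch$ of $(y,t)$. It remains to find a point outside $\Omega_j$ within the same distance. If $t\leq3h$, take $(y,0)$. If $t>3h$, the ball $\overline{B(y,h)}$ is not contained in $\Omega_j(t-2h)$. Otherwise (b), followed by (a) with the indices exchanged, would give $w_i(y,t)\geq h^4/2-h^5>0$, whereas $y\notin\Omega_i(t)$.
\end{proof}

\begin{remark}
Suppose that {\bf(A2)}, {\bf(I)} and the abstract strict expansion hypothesis {\bf(S)} of \cite[Section 5]{TZ} hold. In Lagrangian coordinates, {\bf(S)} says that for each $\eta>0$ all the sets $\Omega_m(\eta)$ contain a fixed neighborhood of $\overline{\Omega_0}$. After any positive time, $\Gamma_m$ then lies over a fixed set $\{d(\cdot,\Omega_0)>\ell\}$, and so does $\Gamma_\infty$ by Theorem \ref{thm:rough}. Theorem \ref{thm:rate} thus gives the rate $1/m$ after any positive time, even if {\bf(N)} fails.
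\end{remark}

\section{Optimality of the Rates}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $b=0$ and $f=1$. Each of the following holds for a suitable $T$ and all large $m$.
\begin{enumerate}[\rm(1)]
\item There are data satisfying {\bf(I)} and {\bf(N)} with $d_T(\Gamma_m,\Gamma_\infty)\geq c/m$.
\item There is a fixed initial pressure satisfying {\bf(I)} and {\bf(N)} for which $\sup_{t\leq T}d_H(\Omega_m(t),\Omega_\infty(t))$ is at least $c\,m^{-1/2}$ if $d\geq3$, and at least $c\,(m\log m)^{-1/2}$ if $d=2$.
\item There is a fixed initial pressure satisfying {\bf(I)} for which $d_T(\Gamma_m,\Gamma_\infty)\geq c\,m^{-1}\log m$ and $\sup_{\R^d}|\cT_m\wedge T-\cT_\infty\wedge T|\geq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pressure equation is $\pa_tp=(m-1)p(\Delta p+1)+|\na p|^2$.

(1) It has the solution $p_m=a_m(e^{4a_mt}-|x|^2)_+$, where $a_m:=\frac{m-1}{2d(m-1)+4}$. The radius of the support is $e^{2a_mt}$, and $\frac1d-2a_m=\frac2{d(d(m-1)+2)}\geq c/m$.

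\smallskip
(2) Let $\cA:=\{1<|x|<2\}$, and let $\pi_m$ be the solution with initial pressure $\pi^0:=d(\cdot,\cA^c)$. By Lemma \ref{lem:data}, all positive multiples of $\pi^0$ satisfy {\bf(I)} and {\bf(N)}, and they have the same limit $p_\infty$. Let $t_*:=\cT_\infty(0)$. This time is positive by \eqref{speed}, and finite by comparison with a translated and rescaled solution from (1).

The radial function $W(t):=\int_0^te^{-s}p_\infty\,ds$ has the positive set $\Omega_\infty(t)$. By Proposition \ref{prop:def} and Theorem \ref{thm:rate}, $\varrho_\infty=\chi_\infty$ a.e. So \eqref{hs} gives $\Delta W=e^{-t}\chi_\infty$ in $B_1$ for a.e.\ $t$. Thus $W$ is non-decreasing in $|x|$ there, and for $t<t_*$ its zero set in $\overline{B_1}$ is a closed ball of some radius $r=r(t)$. For a.e.\ $t<t_*$,
\[
e^tW(t)\big|_{|x|=1}=\frac1{2d}-\psi(r),\qquad\psi(r):=\frac{r^2}{2d}+\frac{r^d}d\int_r^1s^{1-d}\,ds.
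\]
In particular $W(t)\leq W(t_*)\leq e^{-t_*}/(2d)$ on $\pa B_1$, and so $\psi(r(t))\geq c(t_*-t)$. Since $r(t)$ is monotone, it follows that $r(t_*-1/m)\geq cm^{-1/2}$ if $d\geq3$, and $r(t_*-1/m)\geq c(m\log m)^{-1/2}$ if $d=2$.

By Theorem \ref{thm:rate}, $\pi_m(t)>0$ in $B_1$ for $t\geq t_*+C_*/m$, with a constant $C_*$. For $N\geq2$, define $\vartheta(t)$ by
\[
e^{(m-1)\vartheta}-1=N\big(e^{(m-1)t}-1\big).
\]
A direct calculation shows that $\pi_m^N(x,t):=\vartheta'(t)\,\pi_m(x,\vartheta(t))$ is the solution with initial pressure $N\pi^0$. For $t\geq\frac1{m-1}$ we have $\vartheta(t)\geq t+\frac1m\log\frac N2$. Hence
\begin{equation}\label{fill}
\pi_m^N(t)>0\ \text{ in }B_1\qquad\text{for }t\geq\max\Big\{\frac1{m-1},\ t_*-\frac{\log(N/2)-C_*}m\Big\}.
\end{equation}
Fix $N:=2e^{C_*+1}$. At the time $t_*-1/m$, the origin belongs to the positive set of $\pi_m^N$, and its distance to the limiting positive set is $r(t_*-1/m)$.

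\smallskip
(3) Let $B_R$ contain the supports of all the $\pi_m$ up to the time $T:=t_*+1$. Choose $x_*$ with $|x_*|>3R$, so that the balls $2^{-k}B(x_*,R)$ are disjoint, and let
\[
\Omega_0:=\bigcup_{k\geq1}2^{-k}(x_*+\cA).
\]
Then $|\{d(\cdot,\pa\Omega_0)<r\}|\leq Cr$ for $r\leq1$. The equation is invariant under $p\mapsto\lambda^2p(x/\lambda,t)$. So $\sum_k4^{-k}\pi_m(2^kx-x_*,t)$ is a solution up to time $T$, and its initial pressure satisfies {\bf(I)}. Consequently, the limit associated with $\Omega_0$ has $\cT_\infty(2^{-k}x_*)=t_*$ and $(2^{-k}x_*,t_*)\in\Gamma_\infty$ for all $k$.

Now take $p_m^0:=d(\cdot,\Omega_0^c)$, which also satisfies {\bf(I)} and therefore has the same limit. By comparison, $p_m(x,t)\geq4^{-k}\pi_m^N(2^kx-x_*,t)$ with $N=2^k$. By \eqref{fill},
\[
2^{-k}B(x_*,1)\subset\Omega_m(t)\qquad\text{for }t\geq\max\Big\{\frac1{m-1},\ t_*-\frac{(k-1)\log2-C_*}m\Big\}.
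\]
The choice $k=\lfloor\frac12\log_2m\rfloor$ shows that $(2^{-k}x_*,t_*)$ is at distance at least $c\,m^{-1}\log m$ from $\Gamma_m$. For fixed $m$ and large $k$, we get $\cT_m(2^{-k}x_*)\leq\frac1{m-1}$, which proves the last claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKY} D. Alexander, I. Kim and Y. Yao, \emph{Quasi-static evolution and congested crowd transport}, Nonlinearity 27 (2014).

\bibitem{AS} M. Allen and H. Shahgholian, \emph{A new boundary Harnack principle (equations with right hand side)}, arXiv:1811.12908.

\bibitem{AB} D. G. Aronson and P. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris 288 (1979).

\bibitem{Ba} C. Baiocchi, \emph{Su un problema di frontiera libera connesso a questioni di idraulica}, Ann. Mat. Pura Appl. 92 (1972).

\bibitem{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991).

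\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Regularity of the free boundary of a gas flow in an $n$-dimensional porous medium}, Indiana Univ. Math. J. 29 (1980).

\bibitem{CJK} C. Collins, M. Jacobs and I. Kim, \emph{Free boundary regularity for tumor growth with nutrients and diffusion}, arXiv:2309.05971.

\bibitem{CKM} C. Collins, I. Kim and S. Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.

\bibitem{DDP} N. David, T. D\c{e}biec and B. Perthame, \emph{Convergence rate for the incompressible limit of nonlinear diffusion-advection equations}, arXiv:2108.00787.

\bibitem{DMS} N. David, A. R. M\'esz\'aros and F. Santambrogio, \emph{Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials}, arXiv:2405.07227.

\bibitem{EJ} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

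\bibitem{GQ} O. Gil and F. Quir\'os, \emph{Convergence of the porous media equation to Hele-Shaw}, Nonlinear Anal. 44 (2001).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{KP} I. Kim and N. Po\v{z}\'ar, \emph{Porous medium equation to Hele-Shaw flow with general initial density}, arXiv:1509.06287.

\bibitem{KPW} I. Kim, N. Po\v{z}\'ar and B. Woodhouse, \emph{Singular limit of the porous medium equation with a drift}, arXiv:1708.05842.

\bibitem{KZ} I. Kim and Y. P. Zhang, \emph{Porous medium equation with a drift: free boundary regularity}, arXiv:1812.08770.

\bibitem{MPQ} A. Mellet, B. Perthame and F. Quir\'os, \emph{A Hele-Shaw problem for tumor growth}, J. Funct. Anal. 273 (2017).

\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212 (2014).

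\bibitem{PS} I. Pinheiro and F. Santambrogio, \emph{Sharp convergence rate for stationary states of the porous medium equation}, arXiv:2610.19086.

\bibitem{RT} X. Ros-Oton and C. Torres-Latorre, \emph{New boundary Harnack inequalities with right hand side}, arXiv:2010.01064.

\bibitem{TZ} J. Tong and Y. P. Zhang, \emph{Convergence of free boundaries in the incompressible limit of tumor growth models}, arXiv:2403.05804.

\end{thebibliography}

\end{document}
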